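\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{asm}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\osc}{osc}

\title[Markovian cookie stacks: a short proof]{A short proof that random walks with Markovian cookie stacks converge to Brownian motion perturbed at extrema}
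\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60K35; Secondary 60F17, 60G42}
\keywords{Excited random walk, Markovian cookie stacks, Brownian motion perturbed at its extrema, Poisson equation, martingale approximation}

\begin{document}

\begin{abstract}
Kosygina, Mountford, and Peterson showed that the diffusive scaling limit of a non-boundary recurrent excited random walk (ERW) on $\Z$ with i.i.d.\ Markovian cookie stacks is a multiple of Brownian motion perturbed at its extrema (BMPE). We give a short proof of their theorem, with the same hypotheses and the same constants. Correcting the position of the walk by the change in the drift stored in the cookie stacks produces a martingale with bounded increments. A law of large numbers in space then shows that the correction is asymptotically a linear combination of the position and its running extrema. The proof uses no Ray--Knight theorems, diffusion approximations, coarse graining, or couplings, and it assumes no earlier result on ERWs.
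\end{abstract}

\maketitle

\section{Introduction and the main result}

\subsection{Introduction}
Brownian motion perturbed at its extrema is the scaling limit of a number of self-interacting random walks on $\Z$. Among them are walks perturbed at their extrema \cite{Dav96,Dav99}, excited random walks with positive, boundedly many, or periodic cookies \cite{Dol11,DK12,KP16}, $p$-rotor walks \cite{HLSH18}, and asymptotically free walks \cite{KMP23,LW24}. The usual proof starts from the Doob decomposition of the walk. The martingale part converges to a Brownian motion, and the accumulated drift is shown to be close to a linear combination of the position and the running extrema.

For excited random walks with Markovian cookie stacks the second half of this plan breaks down, as discussed in \cite[Section 5]{KP16}. Kosygina, Mountford, and Peterson \cite{KMP22} obtained the limit theorem by a different and much longer route. They proved generalized Ray--Knight theorems in environments already modified by the walk, used them to couple the walk on a mesoscopic scale with a discretized BMPE, and then controlled the durations of the mesoscopic steps. We know of no other proof. A recent general theorem \cite{KMMP26} derives functional limit theorems from augmented joint Ray--Knight theorems, and it is applied there to T\'oth's self-repelling walks. To use it here one would first have to prove such a joint theorem for Markovian stacks.

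The purpose of this paper is to show that the martingale method does work for Markovian stacks, provided that one uses a martingale which also records the changes in the cookie environment. Beyond textbook probability, the only result we need is uniqueness for the equation that defines BMPE.

\subsection{Excited random walks with Markovian cookie stacks}
Excited random walks originate in \cite{BW03,Zer05,KZ08}, and the version below was introduced in \cite{KP17}. Each site $x\in\Z$ carries a sequence of \emph{cookies} $R^x_1,R^x_2,\dots$ with values in $\cR=\{1,\dots,N\}$. A cookie of type $i$ sends the walker to the right with probability $p(i)$.

\begin{asm}\label{asm}
The sequences $\{R^x_j\}_{j\ge1}$, $x\in\Z$, are independent Markov chains with a common initial law $\eta$ and a common transition matrix $K$, which has exactly one stationary law $\mu$. The function $p$ takes values in $(0,1)$, and $\sum_i\mu(i)p(i)=1/2$.
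\end{asm}

Given all the cookies, let $\xi^x_j\in\{-1,1\}$ be independent signs, with $\xi^x_j=1$ having probability $p(R^x_j)$. We call $\{(R^x_j,\xi^x_j)\}_{j\ge1}$ the \emph{stack} at $x$, so the stacks are i.i.d. The walk is defined by $X_0=0$ and
\[
X_{k+1}=X_k+\xi^x_j\quad\text{if time $k$ is the $j$-th visit to $x$.}
\]
We write $P$ for the joint law of all the stacks. Under $P$ the walk has its averaged (annealed) law.

The parameters of the model are read off a single stack, whose site we omit from the notation. For $d\in\N$ let $\tau^\pm(d)$ be the index of the $d$-th sign equal to $\mp1$, and let $\tau^\pm(0)=0$. Put
\begin{equation}\label{Urho}
U^\pm(d)=\tau^\pm(d)-d,\qquad \rho^\pm(d)=R_{\tau^\pm(d)+1}.
\end{equation}
Thus $U^+(d)$ counts the right steps from the site before the $d$-th left step, and $\rho^+(d)$ is the cookie on top of the stack just after that step. As in \cite[Section 2.1]{KMP22}, set
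\begin{equation}\label{params}
\begin{gathered}
r^\pm(i)=\lim_{d\to\infty}E[U^\pm(d)-d\mid R_1=i],\qquad
\nu=\lim_{d\to\infty}\frac{\Var(U^\pm(d)\mid R_1=i)}{d},\\
\theta^\pm=\frac2\nu\sum_{i\in\cR}\eta(i)r^\pm(i).
\end{gathered}
\end{equation}
Lemma~\ref{lem:params} below shows that these limits exist, that $\nu$ is positive and depends neither on $i$ nor on the sign, and that $\theta^++\theta^-<1$. By \cite{KP17}, the walk is recurrent exactly when $\max\{\theta^+,\theta^-\}\le1$. We shall not use this fact.

\subsection{Main result}
The limiting process is defined by the following theorem of Chaumont and Doney; see also \cite{PW97,Dav99}.

\begin{thm}[{\cite[Theorem 2]{CD99}}]\label{th:CD}
Let $\alpha,\beta<1$ and let $B$ be a standard Brownian motion. The equation
\begin{equation}\label{BMPE}
W(t)=B(t)+\alpha\sup_{s\le t}W(s)+\beta\inf_{s\le t}W(s),\qquad W(0)=0,
\end{equation}
has a pathwise unique continuous solution, and this solution is adapted to the filtration of $B$.
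\end{thm}

The solution is called an $(\alpha,\beta)$-BMPE. Our goal is a new proof of the main theorem of \cite{KMP22}.

\begin{thm}[{\cite[Theorem 1.8]{KMP22}}]\label{main}
Let Assumption~\ref{asm} hold, suppose that $\max\{\theta^+,\theta^-\}<1$, and set $a=\sqrt{1-\theta^+-\theta^-}$. Then, under $P$, the processes
\[
\left\{\frac{X_{\fl{nt}}}{a\sqrt n}\right\}_{t\ge0}
\]
converge in distribution as $n\to\infty$, in the Skorokhod $J_1$ topology, to a $(\theta^+,\theta^-)$-BMPE.
\end{thm}

\subsection{Ideas of the proof}
Let $h$ solve the Poisson equation $h-Kh=2p-1$. One may think of $h(i)$ as the drift stored in a stack whose top cookie is $i$. The drift of the first $L$ cookies at a site is
\[
\sum_{j=1}^L(2p(R_j)-1)=h(R_1)-h(R_{L+1})+\sum_{j=1}^L\big(h(R_{j+1})-Kh(R_j)\big).
\]
The last sum vanishes for periodic stacks. In general, once added over all sites, it has fluctuations of order $\sqrt n$ at time $n$, and so it cannot be treated as an error. It is, however, a martingale, and we simply make it part of the driving noise. This leads to the martingale
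\[
M_k=X_k+\sum_{y\in\Z}\big(h(\text{top cookie at $y$ at time $k$})-h(R^y_1)\big).
\]

The correction has one bounded term for each visited site, so a law of large numbers is enough to evaluate it. A visited site to the right of the walker was last exited to the left. If it has been visited often, then $h$ of its top cookie has mean close to a constant $-c$. To the left of the walker the corresponding constant is $c$. Writing $S_k$ and $I_k$ for the running maximum and minimum, we obtain
\[
M_k\approx X_k-c\,(S_k-X_k)+c\,(X_k-I_k)-E[h(R_1)]\,(S_k-I_k).
\]
This is a discrete form of \eqref{BMPE}. A pathwise inequality then bounds the oscillations of $X$ by those of $M$, which gives both the size of the range and tightness.

\begin{rem}[Sources]
Correcting by a solution of the Poisson equation is a classical device \cite{GL78}. The overall scheme comes from the papers listed at the start of the introduction, and a drift containing a multiple of the position already appears in \cite{KP16,HLSH18}. The limits and parameter identities of Section~\ref{sec:stack} are known from \cite{KP17}; we rederive them in terms of $h$. Proposition~\ref{prop:env} is a coarser relative of \cite[Lemma 6.1]{KMP22}, and we borrow from that proof the combination of site-by-site conditioning, Azuma's inequality, and a union bound. Our contribution is the observation that, with the martingale $M$, an estimate of this kind already implies the theorem. We also prove the estimate without the tail asymptotics of \cite{KP17}, which rest on diffusion approximations.
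\end{rem}

\subsection{Outline of the paper}
Section~\ref{sec:stack} studies a single stack and computes the parameters. Section~\ref{sec:env} proves the law of large numbers for the top cookies. In Section~\ref{sec:proof} we analyze $M$ and prove Theorem~\ref{main}.

\subsection{Notation}
Assumption~\ref{asm} is in force throughout, and we use the following conventions.
\begin{itemize}
\item[-] $S_k=\max_{j\le k}X_j$, $I_k=\min_{j\le k}X_j$, and $H_k=S_k-I_k$.
\item[-] $\psi_k(y)$ is the top cookie at $y$ at time $k$. That is, $\psi_k(y)=R^y_{L+1}$ with $L=\#\{j<k:X_j=y\}$.
\item[-] For a single stack, $P_i$ and $P_\mu$ mean that $R_1=i$ and that $R_1$ has law $\mu$, respectively. Without a subscript, $R_1$ has law $\eta$. We set $\cG_j=\sigma(R_1,\dots,R_{j+1},\xi_1,\dots,\xi_j)$.
\item[-] Laws on $\cR$ are row vectors and functions are column vectors, so $\mu f=\sum_i\mu(i)f(i)$. We write $\|f\|=\max_i|f(i)|$.
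\item[-] $\Z_+=\N\cup\{0\}$, and $C$ denotes a finite constant which may change from line to line.
\end{itemize}

\section{A single cookie stack: preliminaries}\label{sec:stack}

A stack has the following Markov property: given $\cG_{j-1}$, on the event $\{R_j=i\}$, the sequence $\{(R_l,\xi_l)\}_{l\ge j}$ has law $P_i$. Under $P_i$ the variables $\xi_1$ and $R_2$ are independent.

\subsection{The cookie left on top}
Since $P_\mu(\xi_1=1)=1/2$, the laws
\[
\pi^\pm(i)=P_\mu(R_2=i\mid\xi_1=\mp1),\qquad i\in\cR,
\]
satisfy $\pi^++\pi^-=2\mu$.

\begin{lemma}\label{lem:pi}
For every $i\in\cR$, the law of $\rho^\pm(d)$ under $P_i$ converges to $\pi^\pm$ as $d\to\infty$.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat $\rho^+$. Let $K_+(i,j)=p(i)K(i,j)$ and $K_-=K-K_+$. By the strong Markov property, $\{\rho^+(d)\}_{d\ge0}$ is a Markov chain with transition matrix
\[
Q=\sum_{k\ge0}K_+^kK_-=(\Id-K_+)^{-1}K_-.
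\]
From $\mu K=\mu$ we get $\pi^+=2\mu K_-=2\mu(\Id-K_+)$, and hence $\pi^+Q=2\mu K_-=\pi^+$. Because $\mu$ is the only stationary law of $K$, a state $j$ with $\mu(j)>0$ can be reached from every state in one or more steps of $K$. As $0<p<1$, the $j$-th column of $Q$ is strictly positive. This is Doeblin's condition, so the chain converges to its stationary law $\pi^+$ from every starting state.
\end{proof}

\subsection{The Poisson equation and the parameters}
Uniqueness of $\mu$ implies that the left null space of $\Id-K$ is spanned by $\mu$. Therefore the range of $\Id-K$ is $\{f:\mu f=0\}$, whether or not $K$ is periodic. In particular, there is a function $h$ with
\begin{equation}\label{h}
h-Kh=2p-1,\qquad \mu h=0.
\end{equation}
The first equation says that $h(i)=E_i[\xi_1+h(R_2)]$. Define
\[
v(i)=\Var_i\big(\xi_1+h(R_2)\big),\qquad \sigma^2=\mu v,\qquad c=\pi^-h=-\pi^+h,
\]
where the last equality holds because $\pi^++\pi^-=2\mu$. We have $v(i)\ge\Var_i(\xi_1)>0$, so we may take $\sigma>0$. Since $E_\mu[\xi_1h(R_2)]=\frac12(\pi^-h-\pi^+h)=c$, stationarity gives
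\begin{equation}\label{sigma}
\sigma^2=E_\mu\big[(\xi_1+h(R_2))^2\big]-E_\mu\big[h(R_1)^2\big]=1+2c.
\end{equation}
Finally, since $\mu(v-\sigma^2)=0$, we can fix a function $g$ with
\begin{equation}\label{g}
g-Kg=v-\sigma^2.
\end{equation}

\begin{lemma}\label{lem:params}
The limits in \eqref{params} exist and are given by $r^\pm=c\pm h$ and $\nu=2\sigma^2$. Moreover,
\begin{equation}\label{moments}
\big|E[U^\pm(d)-d]\big|\le C\quad\text{and}\quad E\big[(U^\pm(d)-d)^2\big]\le Cd\qquad\text{for all }d\in\N.
\end{equation}
\end{lemma}

\begin{proof}
We work under $P_i$. By \eqref{h} and \eqref{g}, both
\[
m_j=\sum_{l=1}^j\xi_l+h(R_{j+1})-h(R_1)\qquad\text{and}\qquad m_j^2-\sigma^2j+g(R_{j+1})
\]
are $\cG_j$-martingales. The stopping time $\tau=\tau^\pm(d)$ has finite mean because $0<p<1$. Stopping the second martingale at $j\wedge\tau$ shows that $\{m_{j\wedge\tau}\}_j$ is bounded in $L^2$. Letting $j\to\infty$, we get
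\[
E_i[m_\tau]=0,\qquad \big|E_i[m_\tau^2]-\sigma^2E_i[\tau]\big|\le2\|g\|.
\]
Counting the signs up to $\tau$ gives
\begin{equation}\label{Um}
U^\pm(d)-d=\pm\sum_{l=1}^\tau\xi_l=\pm\big(m_\tau+h(i)-h(\rho^\pm(d))\big).
\end{equation}
By Lemma~\ref{lem:pi}, the mean of \eqref{Um} converges to $\pm(h(i)-\pi^\pm h)=c\pm h(i)$. Consequently $E_i[\tau]=2d+O(1)$ and $E_i[m_\tau^2]=2\sigma^2d+O(1)$. Since \eqref{Um} differs from $\pm m_\tau$ by at most $2\|h\|$, it follows that $\nu=2\sigma^2$. The bounds \eqref{moments} also follow, first under each $P_i$ and then under $P$.
\end{proof}

Together with \eqref{sigma}, the lemma yields all the identities we shall need:
\begin{equation}\label{ident}
\pi^\pm r^\pm=0,\qquad \theta^\pm=\frac{c\pm\eta h}{\sigma^2},\qquad 1-\theta^+-\theta^-=\frac1{\sigma^2},\qquad 1+\eta r^\pm=\sigma^2(1-\theta^\mp).
\end{equation}
In particular, the constant in Theorem~\ref{main} is $a=1/\sigma$.

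\begin{rem}
For the periodic stack with strengths $0.7,0.3,0.7,\dots$ one finds $h=(0.2,-0.2)$, $c=-0.08$, and $\sigma^2=0.84$. Then \eqref{ident} gives $\theta^+=1/7$ and $\theta^-=-1/3$, in agreement with \cite{KP16}.
\end{rem}

\section{The environment left by the walk}\label{sec:env}

From now on we assume that $\max\{\theta^+,\theta^-\}<1$. Define
\[
\Delta^+_k=\sum_{X_k<y\le S_k}r^+(\psi_k(y)),\qquad \Delta^-_k=\sum_{I_k\le y<X_k}r^-(\psi_k(y)).
\]
The next statement is all that we need to know about the cookies left behind by the walk.

\begin{prop}\label{prop:env}
Almost surely, $\Delta^\pm_k=o(H_k+\sqrt k)$ as $k\to\infty$.
\end{prop}

Reflecting the walk replaces $p$ by $1-p$ and interchanges the superscripts $+$ and $-$. It is therefore enough to consider $\Delta^+_k$. We prepare the proof with two lemmas.

\subsection{The branching-like processes are rarely small}
Let $Z$ be one of the two Markov chains on $\Z_+$ which jump from $d$ to an independent copy of
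\[
U^+(d)\quad\text{(without immigration)}\qquad\text{or}\qquad U^+(d)+1\quad\text{(with immigration)}.
\]
We write $P^Z_d$ and $E^Z_d$ when $Z_0=d$. Branching-like processes of this kind are the standard description of edge crossing counts; see \cite{KKS75,Tot96,BS08,KZ08}. The first step of the next proof is a variant of the drift criteria for non-ergodicity in \cite{Twe76}.

\begin{lemma}\label{lem:small}
For all $A\in\N$ and $\epsilon>0$ there are $C,\lambda>0$ such that, for both chains,
\[
P^Z_d\big(\#\{0\le t<\ell:\ 1\le Z_t\le A\}>\epsilon\ell\big)\le Ce^{-\lambda\ell}\qquad\text{for all }d\in\Z_+,\ \ell\in\N.
\]
\end{lemma}

\begin{proof}
By \eqref{ident}, the drift $b(d)=E[U^+(d)+1-d]$ converges to $\sigma^2(1-\theta^-)>0$. Increasing $A$ only strengthens the claim, so we may assume that $b(d)\ge0$ for $d>A$. Let
\[
T=\inf\{t\ge1:\ 1\le Z_t\le A\}.
\]

{\em Step 1.} We show that $E^Z_d[T]=\infty$ for $1\le d\le A$. Without immigration, the chain jumps with positive probability to the absorbing state $0$, and then $T=\infty$. With immigration, the chain stays positive, and it jumps from $d$ to $A+1$ with positive probability. So it is enough to show that $E^Z_{A+1}[T]=\infty$.

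Suppose that this mean is finite. Before time $T$ the chain is above $A$, where its drift is nonnegative and bounded. Hence
\[
A+1\le E^Z_{A+1}[Z_{t\wedge T}]\le A+1+CE^Z_{A+1}[T]\qquad\text{for all }t.
\]
By \eqref{moments} we have $E^Z_d[Z_1^2]-d^2\le Cd$ for $d\ge1$. Summing over time and using the upper bound just obtained, we get $E^Z_{A+1}[Z_{t\wedge T}^2]\le Ct$ for $t\ge1$. Since $Z_{t\wedge T}\le A$ on $\{T\le t\}$, the Cauchy--Schwarz inequality gives
\[
1\le E^Z_{A+1}[Z_{t\wedge T}-A]\le E^Z_{A+1}\big[Z_{t\wedge T}\ind{T>t}\big]\le\big(Ct\,P^Z_{A+1}(T>t)\big)^{1/2}.
\]
The right side tends to $0$ when $T$ has finite mean, which is a contradiction.

{\em Step 2.} By Step 1 and monotone convergence, $\lambda^{-1}(1-E^Z_d[e^{-\lambda T}])\to\infty$ as $\lambda\downarrow0$ for $1\le d\le A$. We can therefore fix $\lambda>0$ such that
\[
E^Z_d[e^{-\lambda T}]\le1-2\lambda/\epsilon\le e^{-2\lambda/\epsilon},\qquad 1\le d\le A.
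\]
On the event in the lemma, the first $\fl{\epsilon\ell}$ gaps between successive visits to $\{1,\dots,A\}$ add up to less than $\ell$. By the strong Markov property and Markov's inequality, this has probability at most $e^{\lambda\ell}e^{-2\lambda\fl{\epsilon\ell}/\epsilon}\le e^{2\lambda/\epsilon}e^{-\lambda\ell}$.
\end{proof}

\subsection{A law of large numbers for the top cookies}
Write $U_y$ and $\rho_y$ for the functions $U^+$ and $\rho^+$ of \eqref{Urho} computed from the stack at $y$. For fixed $x\in\Z$ and $d\in\Z_+$, define
\begin{equation}\label{D}
D_x=d,\qquad D_{y+1}=U_y(D_y)+\ind{y<0},\quad y\ge x,
\end{equation}
and
\[
\Sigma(x,d,\ell)=\sum_{y=x}^{x+\ell-1}r^+(\rho_y(D_y))\ind{D_y\ge1},\qquad\ell\in\N.
\]
These definitions involve only the stacks and make no reference to the walk.

\begin{lemma}\label{lem:lln}
For every $\epsilon>0$ there are $C,\lambda>0$ such that
\[
P\big(|\Sigma(x,d,\ell)|>\epsilon\ell\big)\le Ce^{-\lambda\ell}\qquad\text{for all }x\in\Z,\ d\in\Z_+,\ \ell\in\N.
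\]
\end{lemma}

\begin{proof}
The variable $D_y$ is a function of the stacks at $x,\dots,y-1$, and the stack at $y$ is independent of these. Given those stacks, the term of $\Sigma(x,d,\ell)$ with index $y$ thus has mean $\phi(D_y)$, where
\[
\phi(j)=E\big[r^+(\rho^+(j))\big]\ind{j\ge1}.
\]
The terms are bounded, so by the Azuma--Hoeffding inequality
\begin{equation}\label{azuma}
\Big|\Sigma(x,d,\ell)-\sum_{y=x}^{x+\ell-1}\phi(D_y)\Big|\le\epsilon\ell
\end{equation}
outside an event whose probability is exponentially small in $\ell$, uniformly in $x$ and $d$.

We have $\phi(0)=0$, and $\phi(j)\to\pi^+r^+=0$ by Lemma~\ref{lem:pi} and \eqref{ident}. Choose $A$ so that $|\phi|\le\epsilon$ outside $\{1,\dots,A\}$. Split the sequence $D_x,\dots,D_{x+\ell-1}$ into the parts with $y<0$ and $y\ge0$. Given its initial value, each nonempty part is a path of length at most $\ell$ of one of the two chains $Z$. By Lemma~\ref{lem:small}, outside another event of uniformly exponentially small probability, at most $2\epsilon\ell$ of these $D_y$ lie in $\{1,\dots,A\}$. When this and \eqref{azuma} both hold, $|\Sigma(x,d,\ell)|\le(2+2\|r^+\|)\epsilon\ell$. Since $\epsilon$ is arbitrary, the lemma follows.
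\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:env}]
Fix $k\ge1$. For $y>X_k$, let $d_y$ be the number of steps from $y$ to $y-1$ made by time $k$. If $y>S_k$, then $y$ has not been visited and $d_y=0$. If $X_k<y\le S_k$, then $y$ has been visited and the last step from it went to the left, so $d_y\ge1$. In both cases exactly $\tau^+(d_y)$ cookies of the stack at $y$ have been used. Hence $\psi_k(y)=\rho_y(d_y)$, and the walk has made $U_y(d_y)$ steps from $y$ to $y+1$.

A path from $0$ to $X_k<y$ crosses the edge $\{y,y+1\}$ equally often in the two directions if $y\ge0$, and once more to the left if $y<0$. Therefore $d_{y+1}=U_y(d_y)+\ind{y<0}$, which is the recursion \eqref{D}. We conclude that, pathwise,
\[
\Delta^+_k=\Sigma\big(X_k+1,\ d_{X_k+1},\ H_k+\fl{\sqrt k}\big).
\]
Here the terms with $y>S_k$ on the right side vanish. The three arguments are random, so we take a union bound over their possible values. By Lemma~\ref{lem:lln},
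\[
P\big(|\Delta^+_k|>\epsilon(H_k+\sqrt k)\big)\le\sum_{|x|\le k+1}\ \sum_{d=0}^k\ \sum_{\ell\ge\fl{\sqrt k}}P\big(|\Sigma(x,d,\ell)|>\epsilon\ell\big)\le Ck^2e^{-\lambda\sqrt k}.
\]
This is summable in $k$ for every $\epsilon>0$, and the Borel--Cantelli lemma completes the proof.
\end{proof}

\section{The corrected walk and the proof of Theorem~\ref{main}}\label{sec:proof}

\subsection{The martingale}
Let $\cF_k=\sigma(X_j,\psi_j(y):\,j\le k,\ y\in\Z)$, and let $J_k=\psi_k(X_k)$ be the cookie used at time $k$. Consider a possible path of length $k$ which makes $n_y$ departures from each site $y$. The event that the walk follows this path, and the top cookies seen along it, are determined by the $\sigma$-fields $\cG_{n_y}$ of the individual stacks. Independence of the stacks and their Markov property thus give the following description of one step:
\begin{equation}\label{step}
\text{given $\cF_k$, the pair $\big(X_{k+1}-X_k,\ \psi_{k+1}(X_k)\big)$ has the law of $(\xi_1,R_2)$ under $P_{J_k}$.}
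\end{equation}
For $f:\cR\to\R$ set
\[
\Phi_k(f)=\sum_{y\in\Z}\big(f(\psi_k(y))-f(\psi_0(y))\big).
\]
Only sites in $[I_k,S_k]$ contribute, so $|\Phi_k(f)|\le2\|f\|(H_k+1)$. A step changes only the top cookie at the current site, so
\begin{equation}\label{Phi}
\Phi_{k+1}(f)-\Phi_k(f)=f(\psi_{k+1}(X_k))-f(J_k).
\end{equation}
We define the corrected walk by
\[
M_k=X_k+\Phi_k(h).
\]

\begin{prop}\label{prop:dec}
The process $M$ is an $\cF_k$-martingale with $M_0=0$, uniformly bounded increments, and $E[(M_{k+1}-M_k)^2\mid\cF_k]=v(J_k)$. Moreover,
\begin{equation}\label{dec}
Y_k:=X_k-\theta^+S_k-\theta^-I_k=\sigma^{-2}M_k+\cE_k,
\end{equation}
where $\max_{k\le n}|\cE_k|=o(H_n+\sqrt n)$ almost surely as $n\to\infty$.
\end{prop}

\begin{proof}
By \eqref{step} and \eqref{Phi}, given $\cF_k$ and on $\{J_k=i\}$, the increment $M_{k+1}-M_k$ has the law of $\xi_1+h(R_2)-h(i)$ under $P_i$. This variable is bounded, with mean $0$ and variance $v(i)$.

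For \eqref{dec}, let $\Delta^0_k=\sum_{y=I_k}^{S_k}(h(R^y_1)-\eta h)$. By Lemma~\ref{lem:params} we may substitute $h=r^+-c$ to the right of $X_k$ and $h=c-r^-$ to the left of $X_k$. This gives
\[
\Phi_k(h)=\big[\Delta^+_k-c(S_k-X_k)\big]+h(J_k)+\big[c(X_k-I_k)-\Delta^-_k\big]-\big[\Delta^0_k+(S_k-I_k+1)\,\eta h\big].
\]
Adding $X_k$, we obtain
\[
M_k=(1+2c)X_k-(c+\eta h)S_k-(c-\eta h)I_k+\big(\Delta^+_k-\Delta^-_k-\Delta^0_k+h(J_k)-\eta h\big).
\]
By \eqref{sigma} and \eqref{ident}, the first three terms add up to $\sigma^2Y_k$. Since $I_k\le0\le S_k$, the strong law of large numbers for the i.i.d.\ variables $h(R^y_1)$ shows that $\sup_k(|\Delta^0_k|-\epsilon H_k)<\infty$ almost surely for every $\epsilon>0$. With Proposition~\ref{prop:env} this gives $\cE_k=o(H_k+\sqrt k)$ almost surely. The bound on the maximum follows because $H_k+\sqrt k$ increases to infinity.
\end{proof}

\subsection{Control of oscillations}
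The next lemma is deterministic. Related pathwise arguments for \eqref{BMPE} and its discrete versions can be found in \cite{Dav96,CPY98,HLSH18}. For a finite interval $\Lambda\subset\Z_+$, write $\osc_\Lambda X=\max_\Lambda X-\min_\Lambda X$.

\begin{lemma}\label{lem:osc}
Let $\kappa=1-\max\{\theta^+,\theta^-,0\}>0$. Then $\kappa\osc_\Lambda X\le\osc_\Lambda Y$ for every $\Lambda$.
\end{lemma}

\begin{proof}
Let $X$ attain its minimum over $\Lambda$ at $u$ and its maximum over $\Lambda$ at $w$. If $u\le w$, then $I_w=I_u$ and $S_w=\max\{S_u,X_w\}$, so that $0\le S_w-S_u\le X_w-X_u$. If $w<u$, then in the same way $S_w=S_u$ and $0\le I_w-I_u\le X_w-X_u$. In both cases $Y_w-Y_u\ge\kappa(X_w-X_u)$.
\end{proof}

\subsection{Passing to the limit}
We use the martingale functional central limit theorem in the following form \cite[Theorem 18.2]{Bil99}. Suppose that a martingale $M$ with $M_0=0$ has uniformly bounded increments and that
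\begin{equation}\label{qv}
\frac1n\sum_{k<n}E\big[(M_{k+1}-M_k)^2\mid\cF_k\big]\longrightarrow\sigma^2>0\quad\text{in probability.}
\end{equation}
Then $\{M_{\fl{nt}}/(\sigma\sqrt n)\}_{t\ge0}$ converges in distribution, in the $J_1$ topology, to a standard Brownian motion.

\begin{proof}[Proof of Theorem~\ref{main}]
{\em Step 1.} We first bound the range. Lemma~\ref{lem:osc} with $\Lambda=\{0,\dots,n\}$ and Proposition~\ref{prop:dec} give, almost surely,
\[
\kappa H_n\le2\sigma^{-2}\max_{k\le n}|M_k|+o(H_n+\sqrt n).
\]
The last term is eventually at most $\frac\kappa2(H_n+\sqrt n)$. So, almost surely, for all large $n$,
\[
H_n\le\frac4{\kappa\sigma^2}\max_{k\le n}|M_k|+\sqrt n.
\]
By Doob's inequality, $E[\max_{k\le n}M_k^2]\le Cn$. Hence the sequence $H_n/\sqrt n$ is tight, and Proposition~\ref{prop:dec} now shows that
\begin{equation}\label{err}
n^{-1/2}\max_{k\le n}|\cE_k|\longrightarrow0\quad\text{in probability.}
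\end{equation}

{\em Step 2.} Next we check \eqref{qv}. By \eqref{g}, \eqref{step}, and \eqref{Phi}, the process
\[
\sum_{k<n}\big(v(J_k)-\sigma^2\big)+\Phi_n(g),\qquad n\ge0,
\]
is a martingale with bounded increments started at $0$. Divided by $n$, it therefore tends to $0$ in $L^2$. Also, $|\Phi_n(g)|/n\le2\|g\|(H_n+1)/n\to0$ in probability by Step 1. This proves \eqref{qv}, and so $B_n(t)=M_{\fl{nt}}/(\sigma\sqrt n)$ converges in distribution to a standard Brownian motion.

{\em Step 3.} We turn to tightness. Let $W_n(t)=X_{\fl{nt}}/(a\sqrt n)=\sigma X_{\fl{nt}}/\sqrt n$. Multiplying \eqref{dec} by $\sigma/\sqrt n$ gives
\begin{equation}\label{prelimit}
W_n(t)-\theta^+\sup_{s\le t}W_n(s)-\theta^-\inf_{s\le t}W_n(s)=B_n(t)+e_n(t),
\end{equation}
where, by \eqref{err}, $e_n\to0$ in probability uniformly on compact intervals. Thus $B_n+e_n$ converges in distribution to a continuous process. By Lemma~\ref{lem:osc}, the uniform modulus of continuity of $W_n$ on any compact interval is at most $\kappa^{-1}$ times that of $B_n+e_n$. Since $W_n(0)=0$, the sequence $(B_n,W_n)$ is tight in the $J_1$ topology, and all its limit points are continuous.

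{\em Step 4.} Let $(B,W)$ be the limit in distribution along a subsequence. Convergence in $J_1$ to a continuous path is locally uniform. Hence \eqref{prelimit} shows that $(B,W)$ satisfies \eqref{BMPE} with $(\alpha,\beta)=(\theta^+,\theta^-)$.

It remains to check that $B$ is a Brownian motion in the filtration generated by the pair $(B,W)$. Let $s<t$, and let $F$ be a bounded continuous function of finitely many values of the pair at times in $[0,s]$. The martingale property of $M$ gives
\[
E\big[(B_n(t)-B_n(s))F(B_n,W_n)\big]=0.
\]
The integrands are bounded in $L^2$, so the identity passes to the limit. Thus $B$ is a continuous martingale in the joint filtration. Its quadratic variation is $t$, and so it is a Brownian motion in that filtration by L\'evy's characterization. By Theorem~\ref{th:CD}, $W$ is the $(\theta^+,\theta^-)$-BMPE driven by $B$. All limit points of $W_n$ therefore have the same law, and the theorem is proved.
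\end{proof}

\end{document}
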